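\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\uS}{\underline{S}^{1}}
\newcommand{\step}[1]{\par\bigskip\centerline{#1.}\nopagebreak\bigskip}

\title{Gerby Reductions via Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central extension of the loop group of a compact connected semisimple Lie group $K$ gives rise to a geometric gerbe on $K$. Bunke and Nikolaus proved that this geometry reduces the band of the gerbe along the torus bundle $K\to K/T$, and that the reduction is fibrewise trivial, as required for $T$-duality, precisely when the extension splits over the integral lattice. We give a short proof of this theorem. The loop group bundle behind the gerbe has explicit multivalued horizontal sections along the cosets of $T$, and they turn the question into the lifting problem for one homomorphism.
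\end{abstract}

\tableofcontents

\section{Introduction}

A torus bundle with a gerbe can have several $T$-duals, or none. Bunke and Nikolaus \cite{BN} showed how to single out a dual by means of a geometry on the gerbe. If the curvature vanishes along the fibres, then the geometry reduces the band to the sheaf of functions which are locally constant on the fibres. If this reduction is fibrewise trivial, then its fibrewise trivializations form the dual.

The theory of \cite{BN} culminates in a criterion for compact Lie groups, \cite[Theorem 7.1]{BN}. Let $K$ be compact, connected and semisimple with maximal torus $T$. A central extension $\widehat{LK}$ of the loop group determines a geometric lifting gerbe on $K$. The theorem says that its curvature is bi-invariant, and that its reduction along $K\to K/T$ is fibrewise trivial if and only if $\widehat{LK}$ splits over the integral lattice $\Lambda$. The purpose of this paper is a simpler proof of that theorem, for all such groups and all extensions.

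\bigskip

We first recall the background. The change of topology under $T$-duality was described in \cite{BEM}, and the duals of principal torus bundles were classified in \cite{BRS}. The bundle $K\to K/T$ occurs as an example in \cite{BHM}. Its relation with Langlands duality is studied in \cite{DE}, \cite[Section 8]{BN} and \cite{MR}. The geometry of lifting gerbes is due to Brylinski \cite{Br}, and was developed for bundle gerbes by Gomi \cite{Go} and by Murray and Stevenson \cite{MS}. The restriction of a loop group extension to $\Lambda$ is analysed in \cite[Section 4.8]{PS} and \cite{TL}. Recent calculations of the Wess--Zumino holonomy on the maximal torus can be found in \cite{Lu}.

\bigskip

The only earlier proof of the criterion known to us is the one in \cite{BN}. It has three stages. First, a lift of the loop group bundle over $T$ is built from a real bilinear form representing the commutator on $\Lambda$, and the curving of a connection on this lift is calculated (Lemma 7.8). Second, a trivialization over $T$ is extended to the nearby fibres (Lemma 7.7). Third, triviality is propagated over $K/T$ by an argument with higher direct images, a \v{C}ech cocycle and the Gauss--Manin connection (Theorem 5.8 and Lemma 5.9).

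We use instead that \emph{the loop group bundle itself is flat along every coset of $T$}. Its points are paths in $K$, its connection is defined by a cut-off function $\chi$, and for a suitable path $k$ the map
$$\ft\ni u\longmapsto\big(t\mapsto k(t)\exp(\chi(t)u)\big)$$
is horizontal over the coset $k(1)T$. The holonomy $\Lambda\to LK$ can be read off from this formula, and it is the same for all cosets. A fibrewise trivialization of the reduction is a fibrewise flat lift of the bundle, and it exists exactly when the holonomy lifts. This replaces all three stages. No sheaf cohomology is needed, and no curving of a non-flat lift over $T$ has to be calculated.

\bigskip

Section \ref{sec:red} recalls geometric gerbes and the construction of the reduction from \cite{BN}. In Section \ref{sec:flat} we relate reductions of lifting gerbes to holonomy. The principle that flat lifts of a bundle correspond to lifts of its holonomy is classical; see \cite[Section 7.2]{NWW} for the case of covering groups.

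The main result is stated and proved in Section \ref{sec:group} as Theorem \ref{main}. The construction of the geometry and the calculation of its curvature are those of \cite{MS}, \cite{Go} and \cite{BN}, and we include their proofs. The flatness along cosets is visible in the curvature formulas of \cite{MS} and \cite{BN}. What we add is its use for the criterion. Beyond the basic theory of gerbes and connections, the proof quotes two classical facts which also enter \cite{BN}: the normal form of cocycles on a loop algebra, and the uniqueness of bi-invariant representatives of cohomology classes.

Section \ref{sec:dual} is not needed for Theorem \ref{main}. For a base manifold, it shows by equally direct arguments that every reduction comes from a geometry and that fibrewise trivializations form a dual pair.

\section{Geometry and reductions}\label{sec:red}

Let $E$ be a manifold and let $H\to E$ be a gerbe whose band is the sheaf $\uS$ of smooth functions to $S^{1}=\R/\Z$. We use the notion of a geometry from \cite[Definition 3.1]{BN}, and express the connections occurring there by their logarithmic derivatives.

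Thus a \emph{geometry} consists of an $\Omega^{1}$-torsor $H^{geom}\to H$ and two assignments which are compatible with pull-back. A geometric section $x$, i.e.\ a section of $H^{geom}$ over a map $M\to E$, has a \emph{curving} $\omega(x)\in\Omega^{2}(M)$. An isomorphism $\phi:x\to y$ between the sections of $H$ underlying two geometric sections has a \emph{derivative} $D\phi\in\Omega^{1}(M)$. One requires that
\begin{equation}\label{axioms}
D(\psi\phi)=D\psi+D\phi\ ,\qquad D(z\cdot\phi)=D\phi+dz\ ,\qquad dD\phi=\omega(y)-\omega(x)
\end{equation}
for $z:M\to S^{1}$, and that the canonical isomorphism $x\to x+\beta$ has derivative $\beta$ for $\beta\in\Omega^{1}(M)$. In particular $\omega(x+\beta)=\omega(x)+d\beta$. The forms $d\omega(x)$ glue to the \emph{curvature} $\lambda\in\Omega^{3}(E)$, which represents the real characteristic class of $H$ \cite[Section 5.3]{Br}.

\bigskip

Now let $\pi:E\to B$ be a submersion. We consider maps $M\to E$ for which $M\to B$ is a submersion. An identity of forms on $M$ is said to hold \emph{fibrewise} if it holds on every fibre of $M\to B$. The subsheaf $\uS_{sm/B}\subseteq\uS$ consists of the functions $z$ with $dz=0$ fibrewise. A \emph{reduction} of $H$ is a gerbe over $E$ with band $\uS_{sm/B}$, together with a map to $H$ which induces the inclusion of bands.

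\begin{ddd}[{\cite[Section 5]{BN}}]
The objects of $H^{\flat}(M)$ are the geometric sections $x$ with $\omega(x)=0$ fibrewise. Its morphisms are the isomorphisms $\phi$ with $D\phi=0$ fibrewise. We call $H^{\flat}$ fibrewise trivial if $B$ is covered by open sets $V$ such that $H^{\flat}$ has a section over $\pi^{-1}(V)$.
\end{ddd}

\begin{prop}[{\cite[Theorem 5.2]{BN}}]\label{reduction}
If $\lambda=0$ fibrewise, then $H^{\flat}$ is a reduction of $H$.
\end{prop}

\begin{proof}
As in \cite{BN}, we apply the Poincar\'e lemma with parameters twice. The curving of a geometric section $x$ is fibrewise closed, so locally $\omega(x)=d\beta$ fibrewise, and then $x-\beta$ belongs to $H^{\flat}$. If $x,y$ belong to $H^{\flat}$ and $\phi:x\to y$ is a local isomorphism in $H$, then $D\phi$ is fibrewise closed. So locally $D\phi=-dz$ fibrewise, and $z\cdot\phi$ belongs to $H^{\flat}$. By \eqref{axioms} the automorphisms in $H^{\flat}$ are the sections of $\uS_{sm/B}$.

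It remains to check descent, which is clear for morphisms. Given a descent datum with objects $x_{i}$, glue it in $H$ and lift the result to a geometric section $x$. The derivatives of the isomorphisms $\phi_{i}:x\to x_{i}$ agree fibrewise on overlaps. A partition of unity gives a form $\beta$ with $\beta=D\phi_{i}$ fibrewise for all $i$, and $x+\beta$ is the glued object of $H^{\flat}$.
\end{proof}

\section{Lifting gerbes and holonomy}\label{sec:flat}

Let $S^{1}\to\hat G\to G$ be a central extension of Lie groups with Lie algebras $\R\to\hat\fg\to\fg$. The image of $\hat X\in\hat\fg$ is denoted by $X$. The adjoint action on $\hat\fg$ factors through $G$. Let $P\to E$ be a principal $G$-bundle with a connection $\alpha$ and a \emph{splitting}, i.e.\ a smooth family of linear maps $L_{p}:\hat\fg\to\R$, $p\in P$, such that
\begin{equation}\label{splitting}
L_{p}|_{\R}=\mathrm{id}\ ,\qquad L_{ph}=L_{p}\circ\Ad_{h}\quad\text{for }h\in G\ .
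\end{equation}

The sections of the \emph{lifting gerbe} $H\to E$ over $M\to E$ are the lifts of the pull-back of $P$ to a principal $\hat G$-bundle $\hat P$. A geometric section is a pair $x=(\hat P,\hat\alpha)$, where $\hat\alpha$ is a connection which projects to $\alpha$. Such connections exist, and they form a torsor under $\Omega^{1}(M)$. We set
$$\omega(x):=L(\Omega(\hat\alpha))\ ,\qquad D\phi:=\phi^{*}\hat\alpha_{y}-\hat\alpha_{x}\ ,$$
where $\Omega$ denotes the curvature of a connection. Both forms are real-valued, horizontal and invariant, so they descend to $M$. The first two identities in \eqref{axioms} and the condition on $x\to x+\beta$ are immediate. The third identity follows from $\Omega(\hat\alpha+\beta)=\Omega(\hat\alpha)+d\beta$. This is Brylinski's geometry, the one used in \cite[Theorem 4.3]{BN}.

By the Bianchi identity, $d\Omega(\hat\alpha)$ vanishes on horizontal vectors. The Leibniz rule therefore gives
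\begin{equation}\label{curv}
\lambda(X,Y,Z)=\sum_{\mathrm{cyclic}}(\tilde XL)\big(\Omega(\alpha)(\tilde Y,\tilde Z)\big)\ ,
\end{equation}
where the tilde denotes the horizontal lift to $P$. Here the derivative $\tilde XL$ vanishes on $\R$ and is regarded as a linear form on $\fg$.

\bigskip

Assume now that $\pi:E\to B$ is a principal bundle for a torus $T=\ft/\Lambda$. Let $V\subseteq B$ be a non-empty open set with a section $e:V\to E$.

\begin{prop}\label{flat}
Let $\rho:\Lambda\to G$ be a homomorphism and let $s:V\times\ft\to P$ be a smooth map such that
\begin{enumerate}
\item[(a)] $s(v,u)$ lies over $e(v)\exp(u)$,
\item[(b)] $s(v,u+\mu)=s(v,u)\rho(\mu)$ for $\mu\in\Lambda$,
\item[(c)] $s(v,-):\ft\to P$ is horizontal for every $v\in V$.
\end{enumerate}
Then $H^{\flat}$ has a section over $\pi^{-1}(V)$ if and only if $\rho$ lifts to a homomorphism $\hat\rho:\Lambda\to\hat G$.
\end{prop}

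\begin{proof}
Let $(\hat P,\hat\alpha)$ be a section of $H^{\flat}$ and fix $v\in V$. Let $Q\to\ft$ be the pull-back of the circle bundle $\hat P\to P|_{\pi^{-1}(V)}$ along $s(v,-)$. By (c) the pull-back of $\hat\alpha$ to $Q$ is real-valued, so it is a connection on $Q$. Since $L$ is the identity on $\R$, its curvature is the pull-back of the curving, which is zero. Hence $Q$ has a parallel section, that is, $s(v,-)$ lifts to a horizontal map $\hat s:\ft\to\hat P$. Define a lift $\hat\rho(\mu)$ of $\rho(\mu)$ by $\hat s(\mu)=\hat s(0)\hat\rho(\mu)$. Then $u\mapsto\hat s(u+\mu)\hat\rho(\mu)^{-1}$ is a parallel section of $Q$ which agrees with $\hat s$ at $0$. Thus $\hat s(u+\mu)=\hat s(u)\hat\rho(\mu)$ for all $u$, and so $\hat\rho$ is a homomorphism.

Conversely, given $\hat\rho$, put
$$\hat P:=(V\times\ft\times\hat G)/\!\sim\ ,\qquad (v,u+\mu,\hat h)\sim(v,u,\hat\rho(\mu)\hat h)\ .$$
By (a) and (b) the map $[v,u,\hat h]\mapsto s(v,u)h$ makes $\hat P$ a lift of $P$ over $\pi^{-1}(V)$. Let $a$ be the unique $\hat\fg$-valued one-form on $V\times\ft$ which projects to $s^{*}\alpha$ and satisfies $L_{s}(a)=0$. By (b), \eqref{splitting} and uniqueness, its pull-back under translation by $\mu$ is $\Ad_{\rho(\mu)}^{-1}a$. So $a$ defines a connection on $\hat P$ which projects to $\alpha$. By (c) the form $a$ vanishes on each $\{v\}\times\ft$. Hence the curvature of this connection, and with it the curving, vanishes fibrewise.
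\end{proof}

\section{The lifting gerbe on a compact Lie group}\label{sec:group}

Let $K$ be a compact connected semisimple Lie group, $T\subseteq K$ a maximal torus, and $\Lambda:=\ker(\exp:\ft\to T)$. We fix a central extension
$$1\to S^{1}\to\widehat{LK}\to LK\to1$$
of $LK=C^{\infty}(S^{1},K)$. Let $\hat\Lambda\to\Lambda$ be its pull-back along the homomorphism
$$\gamma:\Lambda\to LK\ ,\qquad\gamma_{\mu}(t):=\exp(t\mu)\ .$$
Let $P$ be the space of smooth maps $p:\R\to K$ for which there is a $g\in K$ with $p(t+1)=gp(t)$ for all $t$. With the projection $p\mapsto g=p(1)p(0)^{-1}$ and right multiplication by loops, $P$ is a principal $LK$-bundle over $K$. It is the bundle called $\tilde P$ in \cite[Section 7]{BN}. We denote its lifting gerbe by $H\to K$.

An element of $P$ is determined by its restriction to $[0,1]$, and every smooth path $[0,1]\to K$ which is constant near both ends is such a restriction. All formulas below are written for $t\in[0,1]$. We proceed in four steps:
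\begin{enumerate}
\item We equip $P$ with a connection and a splitting, and hence $H$ with a geometry.
\item We calculate the curvature and obtain the reduction.
\item We write down horizontal sections along the cosets and read off their holonomy $\rho$.
\item We show that $\rho$ lifts to $\widehat{LK}$ if and only if $\gamma$ does.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 7.1]{BN}}]\label{main}
The lifting gerbe $H\to K$ carries a geometry, constructed in Step 1, whose curvature is the unique bi-invariant three-form representing the class of $H$ in $H^{3}(K;\R)$. This geometry induces a reduction $H^{\flat}$ along $\pi:K\to K/T$. The reduction is fibrewise trivial if and only if the central extension $\hat\Lambda\to\Lambda$ is trivial.
\end{theorem}

\noindent\emph{Proof.}

\step{1}

Choose a smooth function $\chi:[0,1]\to\R$ which is $0$ near $0$ and $1$ near $1$, and set
$$\alpha:=p^{-1}dp-\chi\,\Ad_{p}^{-1}(dg\,g^{-1})\ .$$
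For $t$ near $0$ this equals $p(t)^{-1}dp(t)$, and for $t$ near $1$ it equals $p(t-1)^{-1}dp(t-1)$. So $\alpha$ takes values in $L\fk$. It is equivariant and restricts to the Maurer--Cartan form on the fibres, hence it is a connection on $P$. For $X\in\fk$ the horizontal lift of the right-invariant vector field $g\mapsto Xg$ is
\begin{equation}\label{hor}
\tilde X(p)=\chi Xp\ .
\end{equation}

Every continuous two-cocycle on $L\fk$ is cohomologous to one of the form $\int\langle X',Y\rangle$, where $\langle-,-\rangle$ is an invariant symmetric bilinear form on $\fk$ \cite[Section 4.2, in particular Proposition 4.2.4]{PS}. Thus there are such a form and a continuous linear map $\sigma:\widehat{L\fk}\to\R$ with
$$\sigma|_{\R}=\mathrm{id}\ ,\qquad\sigma([\hat X,\hat Y])=\int\langle X',Y\rangle\ .$$
We need the usual formula for the adjoint action (cf.\ \cite[Section 4.3]{PS}) on all components of $LK$.

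\begin{lem}\label{adj}
For $\ell\in LK$ and $\hat X\in\widehat{L\fk}$ we have
$$\sigma(\Ad_{\ell}\hat X)-\sigma(\hat X)=\int\langle\ell^{-1}\ell',X\rangle\ .$$
\end{lem}

\begin{proof}
Both sides are linear in $\hat X$ and vanish on $\R$. Since $\fk=[\fk,\fk]$, the Lie algebra $L\fk=C^{\infty}(S^{1})\otimes\fk$ is spanned by brackets. We may therefore take $\hat X=[\hat Y,\hat Z]$, and then
\begin{align*}
\sigma(\Ad_{\ell}\hat X)&=\int\langle(\Ad_{\ell}Y)',\Ad_{\ell}Z\rangle=\int\langle Y'+[\ell^{-1}\ell',Y],Z\rangle\\
&=\sigma(\hat X)+\int\langle\ell^{-1}\ell',[Y,Z]\rangle\ .\qedhere
\end{align*}
\end{proof}

Since $(p\ell)^{-1}(p\ell)'=\Ad_{\ell}^{-1}(p^{-1}p')+\ell^{-1}\ell'$, the lemma shows that
$$L_{p}(\hat X):=\sigma(\hat X)+\int\langle p^{-1}p',X\rangle$$
satisfies \eqref{splitting}. By Section \ref{sec:flat}, the pair $(\alpha,L)$ defines a geometry on $H$. The connection and the splitting are the ones chosen in \cite[Section 7]{BN}.

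\step{2}

The bracket of the right-invariant vector fields given by $Y$ and $Z$ is the one given by $-[Y,Z]$. By \eqref{hor}, $[\tilde Y,\tilde Z]$ is therefore the vector field $p\mapsto-\chi^{2}[Y,Z]p$, and
$$\Omega(\alpha)(\tilde Y,\tilde Z)=-\alpha([\tilde Y,\tilde Z])=(\chi^{2}-\chi)\Ad_{p}^{-1}[Y,Z]\ .$$
Again by \eqref{hor}, the derivative of $p^{-1}p'$ along $\tilde X$ is $\chi'\Ad_{p}^{-1}X$. Now \eqref{curv} yields
$$\lambda(Xg,Yg,Zg)=3\,\langle X,[Y,Z]\rangle\int\chi'(\chi^{2}-\chi)=-\tfrac12\langle X,[Y,Z]\rangle\ .$$
This form is bi-invariant. Every real cohomology class of a compact connected Lie group contains exactly one bi-invariant form \cite{CE}, so the first assertion follows.

The tangent space of $gT$ at $g$ is $(\Ad_{g}\ft)g$, and $\Ad_{g}\ft$ is abelian. Hence $\lambda=0$ fibrewise, and $H^{\flat}$ is a reduction by Proposition \ref{reduction}.

\step{3}

Choose $\varepsilon>0$ such that $\chi=0$ on $[0,\varepsilon]$. Let $V\subseteq K/T$ be any open coordinate ball and let $e:V\to K$ be a section of $\pi$. Since $V$ is contractible and $K$ is connected, there is a smooth homotopy $k:V\times[0,1]\to K$ with $k(v,t)=1$ for $t\le\varepsilon/2$ and $k(v,t)=e(v)$ for $t\ge\varepsilon$. We define
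$$s(v,u)(t):=k(v,t)\exp(\chi(t)u)\ ,\qquad\rho_{\mu}(t):=\exp(\chi(t)\mu)\ .$$
These paths are constant near both ends, so we obtain a smooth map $s:V\times\ft\to P$ and a homomorphism $\rho:\Lambda\to LK$.

Conditions (a) and (b) of Proposition \ref{flat} are evident. For (c), note that $k(v,t)=e(v)$ wherever $\chi(t)\ne0$. The derivative of $s(v,u)$ in the direction $w\in\ft$ is therefore
$$\chi\,(\Ad_{e(v)}w)\,s(v,u)\ ,$$
which is horizontal by \eqref{hor}. The homomorphism $\rho$ does not depend on $V$. By Proposition \ref{flat}, the reduction $H^{\flat}$ is fibrewise trivial if and only if $\rho$ lifts to a homomorphism $\Lambda\to\widehat{LK}$.

\step{4}

The extension $\hat\Lambda$ is trivial exactly when $\gamma$ lifts, so it remains to compare $\rho$ with $\gamma$. Both take values in the abelian group $LT$. For $\ell,m\in LT$ let $b(\ell,m)\in S^{1}$ be the commutator $\hat\ell\hat m\hat\ell^{-1}\hat m^{-1}$ of arbitrary lifts. The map $b$ is bi-additive and antisymmetric. A homomorphism $\Lambda\to LT$ lifts if and only if $b$ vanishes on its image, as one sees by lifting a basis.

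For $X\in L\ft$ the smooth homomorphism $\R\ni r\mapsto b(\ell,\exp(rX))$ has derivative $\Ad_{\ell}\hat X-\hat X\in\R$ at $0$. Lemma \ref{adj} thus gives
$$b(\ell,\exp X)=\int\langle\ell^{-1}\ell',X\rangle\mod\Z\ .$$
The function $f(t):=t-\chi(t)$ is smooth on $S^{1}$, and $\gamma_{\mu}=\rho_{\mu}\exp(f\mu)$. By the symmetry of $\langle-,-\rangle$ we obtain, in $\R/\Z$,
\begin{align*}
b(\gamma_{\mu},\gamma_{\nu})-b(\rho_{\mu},\rho_{\nu})&=b(\gamma_{\mu},\exp(f\nu))-b(\rho_{\nu},\exp(f\mu))\\
&=\langle\mu,\nu\rangle\int(1-\chi')f=\langle\mu,\nu\rangle\int f'f=0\ .
\end{align*}
So $\rho$ lifts if and only if $\gamma$ does. This proves Theorem \ref{main}.\hfill$\Box$

\begin{rem}
Since $\alpha$ is flat along the cosets, the curvature of any lifted connection $\hat\alpha$ is real-valued there. The fibrewise restriction of the curving is this curvature, whatever the splitting. Hence $H^{\flat}$ is simply the gerbe of fibrewise flat lifts of $(P,\alpha)$, and the criterion of Theorem \ref{main} holds for every choice of splitting.
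\end{rem}

\section{Reductions and $T$-duals}\label{sec:dual}

We add direct proofs of two statements which link the above to $T$-duality. They correspond to \cite[Theorems 5.5 and 6.2]{BN}, which are formulated for base stacks and proved by sheaf cohomology. Here $B$ is a manifold, as it is in Theorem \ref{main}.

\begin{prop}
Let $E\to B$ be a submersion. Every reduction of a gerbe $H\to E$ is equivalent to the reduction induced by a geometry whose curvature vanishes fibrewise.
\end{prop}

\begin{proof}
On a sufficiently fine open cover of $E$ choose sections $x_{i}$ and isomorphisms $\phi_{ij}:x_{i}\to x_{j}$ of the given reduction. Write $\phi_{jk}\phi_{ij}=c_{ijk}\cdot\phi_{ik}$. The forms which vanish fibrewise constitute an ideal which is closed under $d$ and contains the $dc_{ijk}$. Using a partition of unity twice, we find forms $a_{ij}$ and $\omega_{i}$ in this ideal with
$$a_{ij}+a_{jk}-a_{ik}=dc_{ijk}\ ,\qquad\omega_{j}-\omega_{i}=da_{ij}\ .$$
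Data satisfying these equations define a geometry on $H$ and geometric lifts of the $x_{i}$ such that $\omega(x_{i})=\omega_{i}$ and $D\phi_{ij}=a_{ij}$ \cite[Section 5.3]{Br}. Its curvature $d\omega_{i}$ vanishes fibrewise. The induced reduction contains the $x_{i}$ and the $\phi_{ij}$, with the same cocycle and the same images in $H$, so it is equivalent to the given one.
\end{proof}

Now let $E\to B$ be a principal $T$-bundle and let $H\to E$ be a geometric gerbe for which $H^{\flat}$ is fibrewise trivial. For a smooth map $M\to B$ we pull $H$ back to $M\times_{B}E$, form its reduction along $M\times_{B}E\to M$, and let $\hat H(M)$ be the groupoid of global sections of this reduction. For an open set $V\subseteq B$ these are the sections of $H^{\flat}$ over $\pi^{-1}(V)$. Let $\hat E\to B$ be the sheaf of isomorphism classes of the stack $\hat H$, and put $\hat T:=\mathrm{Hom}(\Lambda,S^{1})$.

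\begin{prop}
The map $\hat E\to B$ is a principal $\hat T$-bundle, and $\hat H\to\hat E$ is a gerbe with band $\uS$.
\end{prop}

\begin{proof}
Over a small open set $V\subseteq B$ choose a trivialization of $E$ and an object $x_{0}\in\hat H(V)$. For $M\to V$ the functor $x\mapsto\mathrm{Iso}(x_{0},x)$ identifies $\hat H(M)$ with the groupoid of torsors under the band, i.e.\ of circle bundles on $M\times T$ with a flat connection along $T$. By parallel transport along $\ft$, such a bundle amounts to its holonomy $M\to\hat T$ together with its restriction to $M\times\{1\}$. Hence
$$\hat H|_{V}\simeq V\times\hat T\times\mathcal{B}S^{1}\ ,\qquad\hat E|_{V}\cong V\times\hat T\ ,$$
where $\mathcal{B}S^{1}$ is the stack of circle bundles. The holonomy does not depend on the trivialization of $E$, and a change of $x_{0}$ translates it by a smooth map $V\to\hat T$. So $\hat E$ is a principal $\hat T$-bundle. Finally, the automorphisms of an object of $\hat H(M)$ are the functions $M\times_{B}E\to S^{1}$ which are constant on the fibres over $M$. This identifies the band canonically with $\uS$.
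\end{proof}

\section{Conventions}

\begin{enumerate}
\item The circle is $\R/\Z$, with Lie algebra $\R$. A prime denotes $d/dt$, and $\int$ means $\int_{0}^{1}\dots dt$.
\item Loop groups and their extensions are Fr\'echet Lie groups, and a central extension is a smooth, locally trivial circle bundle. Parallel transport is only used in circle bundles over finite-dimensional manifolds.
\item The curvature of a connection is $\Omega(\alpha)(X,Y)=d\alpha(X,Y)+[\alpha(X),\alpha(Y)]$, where $d\alpha(X,Y)=X\alpha(Y)-Y\alpha(X)-\alpha([X,Y])$. The constant $-\frac12$ in Step 2 refers to this normalization, which differs from the one listed in \cite{BN}. The constant does not enter the statement of Theorem \ref{main}.
\item Results of \cite{BN} are numbered as in the arXiv version.
\end{enumerate}

\end{document}
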